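\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\operatorname{Int}^{\Phi}}
\newcommand{\Pa}{\partial^{\Phi}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Small flow boundaries from generic zero sets]{Small flow boundaries from generic zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{small flow boundary, cross-section, Baire category, expansive flow, symbolic extension.}
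\subjclass[2020]{37B10, 37A35, 54F45.}

\begin{abstract}
We give a short proof of the theorem of Gutman and Shi that a finite-dimensional
topological flow with no fixed points and countably many periodic orbits has the small
flow boundary property. The boundary is found in one step, inside the zero set of a
generic continuous function on a cross-section. From dimension theory we use only the
definition of covering dimension. We then derive directly that an expansive flow without
fixed points has a strongly isomorphic symbolic extension. The extension we construct is
also uniformly finite-to-one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To code a dynamical system by symbols, one cuts the phase space into finitely many pieces
and records which pieces an orbit visits. The record is ambiguous for orbits that meet the
boundaries of the pieces, so a faithful coding calls for boundaries that orbits rarely meet.
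This principle underlies the theory of symbolic extensions, both for homeomorphisms
(\cite{BD04}) and for flows (\cite{Bur19}).

For $\Z$-systems the relevant notion is the \emph{small boundary property}
(\cite{SW91,LW00}). Kulesza \cite{Kul95} and Lindenstrauss \cite{Lin95} showed that it holds
in finite dimension when the set of periodic points is at most zero-dimensional. Their
method is to modify a boundary repeatedly until its iterates are in general position.

Burguet \cite{Bur19} defined the \emph{small flow boundary property}, in which the pieces are
cross-sections of a flow. He established it for $C^2$-flows with no fixed points and finitely
many periodic orbits below each period. By adapting the general position method to
cross-sections, Gutman and Shi \cite{GS} obtained the following theorem, which needs no
smoothness.

\begin{thmA}
Let $(X,\Phi)$ be a topological flow with $\dim X<\infty$. If $\Phi$ has no fixed points and
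at most countably many periodic orbits, then it has the small flow boundary property.
\end{thmA}

The purpose of this paper is to give a short proof of Theorem A. It rests on one
observation: \emph{on a cross-section of dimension at most $d$, a generic continuous real
function vanishes at no more than $d$ points of any orbit.} Indeed, the $(d+1)$-tuples of
distinct points of the cross-section that share an orbit form a set of dimension at most $d$,
whereas vanishing at all points of a tuple imposes $d+1$ independent conditions. The proof
uses a partition of unity, the Tietze extension theorem and the Baire category theorem.

The motivation for Theorem A came from expansive flows. Bowen and Walters \cite{BW72}
constructed symbolic extensions of such flows and asked whether a good choice of
cross-sections makes their extension entropy-preserving. The answer is yes, by \cite{Bur19}
for $C^2$-flows and by \cite{GS} in general. We include a short proof of this application too.

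\begin{thmB}
Every expansive flow without fixed points has a symbolic extension which is strongly
isomorphic and uniformly finite-to-one.
\end{thmB}

The existence of a strongly isomorphic extension is \cite[Theorem B]{GS}. Fixed points of an
expansive flow are isolated, and we deal with them in Remark \ref{rem:fixed}. The
finite-to-one refinement is announced without proof at the end of \cite[Section 4]{GS}. Here
both properties follow from an exact count of the fibers.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and two standard lemmas, with their proofs.
Theorem A is proved in Section \ref{sec:main}, where we also compare the argument with
earlier ones. Theorem B is proved in Section \ref{sec:exp}. The Appendix supplies a family of
cross-sections needed only for Theorem B. No result of \cite{GS} is used.

\section{Preliminaries}\label{sec:prelim}

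\subsection{Notation}
A \textbf{topological flow} $(X,\Phi)$ is a continuous action $(x,t)\mapsto\Phi_t(x)$ of $\R$
on a compact metric space $(X,\dist)$. For $L\subset\R$ and $A\subset X$ we write
$\Phi_L(A)=\bigcup_{t\in L}\Phi_t(A)$. A point $x$ \textbf{visits} $A$ at time $t$ if
$\Phi_t(x)\in A$. A Borel set is \textbf{null} if every $\Phi$-invariant Borel probability
measure gives it measure zero, and \textbf{full} if its complement is null. For a compact
space $S$, we let $C(S)$ be the Banach space of continuous real functions on $S$. We use the
maximum norm on $\R^n$, and $\|\cdot\|$ denotes the supremum norm of a map.

\subsection{Cross-sections}
All cross-sections in this paper are closed.

\begin{df}
A closed set $S\subset X$ is a \textbf{cross-section} of \textbf{injectivity time} $\eta>0$ if
$\Phi$ is injective on $S\times[-\eta,\eta]$.
\end{df}

By compactness, $\Phi$ is then a homeomorphism from $S\times[-\eta,\eta]$ onto the
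\textbf{cylinder} $\Phi_{[-\eta,\eta]}(S)$. Hence the projection
\[
p:\Phi_{[-\eta,\eta]}(S)\to S,\qquad p(\Phi_t(x))=x\quad(x\in S,\ |t|\le\eta),
\]
is continuous. Also, if $x,y\in S$ and $y=\Phi_t(x)$, then $\Phi_{t/2}(x)=\Phi_{-t/2}(y)$, so
\begin{equation}\label{eq:gap}
x\in S,\quad \Phi_t(x)\in S,\quad |t|\le2\eta\qquad\Longrightarrow\qquad t=0.
\end{equation}

\subsection{Flow interiors and small flow boundaries}

\begin{df}[\cite{BW72,Bur19}]
The \textbf{flow interior} and the \textbf{flow boundary} of a cross-section $S$ of
injectivity time $\eta$ are
\[
\In S=S\cap\Int\big(\Phi_{[-\eta,\eta]}(S)\big),\qquad \Pa S=S\setminus\In S.
\]
\end{df}

If $A\subset S$ is closed, then $\In A=S\cap\Int(\Phi_{[-\eta,\eta]}(A))$ by \eqref{eq:gap}, so
$\In A$ is open in $S$. The next lemma is standard (compare \cite[Lemma 2.1]{Bur19}). Applied
to $U=\In S$, it shows that $\In S$ does not depend on $\eta$.

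\begin{lem}\label{lem:open}
Let $S$ be a cross-section of injectivity time $\eta$ and let $U\subset\In S$ be open in $S$.
Then $\Phi_{(-\gamma,\gamma)}(U)$ is open in $X$ for $0<\gamma\le\eta$. Consequently
$U\subset\In A$ for every closed set $A$ with $U\subset A\subset S$.
\end{lem}

\begin{proof}
The set $\Phi_{(-\gamma,\gamma)}(U)$ is relatively open in the cylinder, and $U$ lies in the
interior of the cylinder. So $\Phi_{(-\gamma,\gamma)}(U)$ is a neighborhood of $U$ in $X$.
Using this with $\gamma-|t|$ in place of $\gamma$ and applying $\Phi_t$, we see that it is
also a neighborhood of $\Phi_t(U)$ whenever $|t|<\gamma$.
\end{proof}

\begin{df}[\cite{Bur19}]
A cross-section $S$ of injectivity time $\eta$ has a \textbf{small flow boundary} if
$\Phi_{[-\eta,\eta]}(\Pa S)$ is null. A flow without fixed points has the \textbf{small flow
boundary property} if, whenever $S'$ is a cross-section and $x\in\In S'$, some cross-section
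$S\subset S'$ with $x\in\In S$ has a small flow boundary.
\end{df}

\subsection{Suspension flows and symbolic extensions}
Let $T$ be a homeomorphism of a compact metrizable space $\Omega$ and let
$r:\Omega\to(0,\infty)$ be continuous. The \textbf{suspension flow} $\Omega_r$ is the space
$\{(\omega,s):0\le s\le r(\omega)\}$, with $(\omega,r(\omega))$ identified with $(T\omega,0)$,
on which $\R$ acts by translating $s$. A \textbf{symbolic extension} of $(X,\Phi)$ is a
continuous equivariant surjection $\pi:\Omega_r\to X$, where $(\Omega,T)$ is conjugate to a
subshift over a finite alphabet. It is \textbf{strongly isomorphic} if $\pi$ is injective on
$\pi^{-1}(E)$ for some full set $E\subset X$. In that case it preserves the entropy of every
invariant measure, and hence topological entropy. It is \textbf{uniformly finite-to-one} if
$\sup_{z\in X}\sharp\,\pi^{-1}(z)<\infty$.

\subsection{A fact from dimension theory}
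A compact metric space $K$ has \textbf{covering dimension} $\dim K\le d$ if every finite open
cover has a finite open refinement in which no point belongs to more than $d+1$ sets. This
property clearly passes to closed subsets. The following lemma is classical
(\cite[Chapter VI]{HW41}).

\begin{lem}\label{lem:unstable}
Let $K$ be a compact metric space with $\dim K\le d$, let $F:K\to\R^{d+1}$ be continuous and
let $\epsilon>0$. There is a continuous $H:K\to\R^{d+1}$ with $\|H\|\le\epsilon$ such that
$F+H$ has no zero.
\end{lem}

\begin{proof}
Cover $K$ by finitely many non-empty open sets $U_j$ with $\diam F(U_j)\le\epsilon/2$, no
point belonging to more than $d+1$ of them. Take points $x_j\in U_j$ and a subordinate
partition of unity $(\psi_j)$, and put $\widetilde F=\sum_j\psi_jF(x_j)$. Then
$\|\widetilde F-F\|\le\epsilon/2$, and $\widetilde F(K)$ lies in finitely many affine
subspaces of dimension at most $d$. So there is $v\in\R^{d+1}\setminus\widetilde F(K)$ with
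$|v|\le\epsilon/2$. Set $H=\widetilde F-F-v$.
\end{proof}

\section{The small flow boundary property via generic functions}\label{sec:main}

\subsection{Statement of the Main Theorem}
We prove Theorem A in the following more precise form.

\begin{thm}\label{thm:main}
Let $(X,\Phi)$ be a topological flow with $\dim X=d<\infty$, no fixed points and at most
countably many periodic orbits. Let $S'$ be a cross-section, $U\subset\In S'$ an open subset
of $S'$ and $C\subset U$ a compact set. Then there is a cross-section $S$ with
$C\subset\In S\subset S\subset U$ such that
\begin{equation}\label{eq:bound}
\sharp\{t\in\R:\Phi_t(y)\in\Pa S\}\le d\qquad\text{for all }y\in X.
\end{equation}
Every cross-section satisfying \eqref{eq:bound} has a small flow boundary.
\end{thm}

Theorem A is the case $C=\{x\}$, $U=\In S'$.

Aiming for a uniform bound such as \eqref{eq:bound} is the idea of \cite{Kul95,Lin95,GS}. To
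reach it, \cite[Section 3]{GS} fixes two nested complete families of cross-sections and
catalogues the compositions of local return maps between them. Three nested inductions, based
on the sum and decomposition theorems of dimension theory, put finitely many iterates of a
boundary in general position. A further approximation scheme then passes to the limit. This is
the only previous proof of Theorem A that we know of. General position is likewise the method
of \cite{Sza15} for group actions and of the recent work \cite{GHK26} on \'etale groupoids.
For further results on the small flow boundary property see \cite{DGL26}.

We work instead on the single cross-section $S'$ and perturb a function rather than a
boundary. The conditions to be met are open and dense, so they can be checked one at a time
and no induction is needed. The tools are borrowed. Small boundaries were obtained from level
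sets of generic functions by Lindenstrauss \cite{Lin99} and in \cite[Theorem 5.3]{GLT16},
under hypotheses on mean dimension and markers; see also \cite{Mey26}. Perturbing a function
independently on disjoint translates of a compact set is the standard device in dynamical
embedding theorems, starting with Jaworski \cite{Jaw74}; see \cite{Gut16,GLM23} and, for
flows, \cite[Appendix]{JQT21}. What we add is that this device, applied to zeros on a
cross-section, gives \eqref{eq:bound} at once.

\subsection{Key Lemma}

\begin{lem}\label{lem:key}
Let $S$ be a cross-section of a topological flow, with $\dim S\le d<\infty$. There is a dense
$G_\delta$ set of functions $f\in C(S)$ such that no orbit contains $d+1$ distinct zeros
of $f$.
\end{lem}

\begin{proof}
Let $\eta$ be an injectivity time of $S$, and let $\mathcal A$ consist of the closures of the
members of a countable base of $S$. Given pairwise disjoint sets $A_0,\dots,A_d\in\mathcal A$
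and rational numbers $r_0,\dots,r_d$, define
\[
K=\{x\in S:\Phi_{r_i}(x)\in\Phi_{[-\eta,\eta]}(A_i)\text{ for }0\le i\le d\},
\qquad g_i=p\circ\Phi_{r_i}:K\to A_i.
\]
Let $\mathcal O$ be the set of $f\in C(S)$ for which the map
\[
F_f=(f\circ g_0,\dots,f\circ g_d):K\to\R^{d+1}
\]
has no zero. As $K$ is compact and the $g_i$ are continuous, $\mathcal O$ is open.

We claim that $\mathcal O$ is dense. If $g_i(x)=g_i(y)$, then $y=\Phi_t(x)$ with
$|t|\le2\eta$, so $x=y$ by \eqref{eq:gap}. Thus $g_0,\dots,g_d$ are homeomorphisms of $K$ onto
pairwise disjoint closed subsets of $S$. Let $f\in C(S)$ and $\epsilon>0$. Since
$\dim K\le d$, Lemma \ref{lem:unstable} gives $H=(H_0,\dots,H_d)$ with $\|H\|\le\epsilon$ such
that $F_f+H$ has no zero. By the Tietze theorem there is $h\in C(S)$ with $\|h\|\le\epsilon$
which equals $H_i\circ g_i^{-1}$ on $g_i(K)$ for every $i$. Then $F_{f+h}=F_f+H$, so
$f+h\in\mathcal O$. This proves the claim.

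There are countably many sets $\mathcal O$, so by the Baire theorem their intersection is a
dense $G_\delta$. Let $f$ belong to it, and let $x_i=\Phi_{t_i}(x_0)$, $0\le i\le d$, be
distinct points of $S$. Choose pairwise disjoint $A_i\in\mathcal A$ with $x_i\in A_i$, and
rational $r_i$ with $|r_i-t_i|\le\eta$. For this choice $x_0\in K$ and $g_i(x_0)=x_i$. Hence
$(f(x_0),\dots,f(x_d))=F_f(x_0)\ne0$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the following conditions on $f\in C(S')$:
\begin{enumerate}
\item $f>0$ on $C$ and $f<0$ on $S'\setminus U$;
\item no orbit contains $d+1$ distinct zeros of $f$;
\item $f$ does not vanish at any periodic point of $S'$.
\end{enumerate}
Condition (1) defines a non-empty open set, as $C$ and $S'\setminus U$ are disjoint and
compact. Condition (2) holds on a dense $G_\delta$ by Lemma \ref{lem:key}. So does (3),
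because each of the countably many periodic orbits meets $S'$ in a finite set, by
\eqref{eq:gap}. By the Baire theorem some $f$ satisfies all three.

Put $S=\{f\ge0\}$. By (1), $S\subset U$ and $C\subset\{f>0\}$. By Lemma \ref{lem:open},
$\{f>0\}\subset\In S$. Hence $C\subset\In S$ and $\Pa S\subset\{f=0\}$. A periodic point never
visits $\Pa S$, by (3). For any other point $y$ the map $t\mapsto\Phi_t(y)$ is injective, so
$y$ visits $\Pa S$ at most $d$ times, by (2). This is \eqref{eq:bound}.

Finally, \eqref{eq:bound} implies that no point returns to $\Phi_{[-\eta,\eta]}(\Pa S)$
infinitely often under $\Phi_1$, where $\eta$ is an injectivity time of $S$. By the Poincar\'e
recurrence theorem this set is null.
\end{proof}

\begin{rem}
The proof also gives two refinements found in \cite{GS}. First, in \eqref{eq:bound} one may
replace $d$ by $\dim S'$, which is at most $\dim X-1$ by \cite{Hur35}. Second, it suffices to
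assume that the set of periodic points in $S'$ is at most zero-dimensional. Indeed, this set
is the union over $n\in\N$ of the compact sets
$P_n=\{y\in S':\Phi_t(y)=y\text{ for some }t\in[1,n]\}$. By Lemma \ref{lem:unstable} with
$d=0$ and the Tietze theorem, the functions with no zero on $P_n$ form an open dense set. So
(3) again holds on a dense $G_\delta$.
\end{rem}

\section{Expansive flows have finite-to-one strongly isomorphic symbolic extensions}
\label{sec:exp}

\subsection{Background}

\begin{df}[\cite{BW72}]
A flow $(X,\Phi)$ is \textbf{expansive} if for each $\epsilon>0$ there is $\delta>0$ with the
following property. If $x,y\in X$, if $s:\R\to\R$ is continuous with $s(0)=0$, and if
$\dist(\Phi_t(x),\Phi_{s(t)}(y))<\delta$ for all $t$, then $y\in\Phi_{(-\epsilon,\epsilon)}(x)$.
\end{df}

We quote two facts. The phase space of an expansive flow is finite-dimensional
(\cite[Theorem 4.2]{KS81}). An expansive flow has finitely many periodic orbits of period at
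most $\tau$, for every $\tau$ (\cite[Theorem 5]{BW72}). Hence Theorem \ref{thm:main} applies
to expansive flows without fixed points.

\subsection{A variant of the Bowen--Walters construction}
As in \cite[Section 5]{BW72}, we code an orbit by the cross-sections it crosses. Bowen and
Walters code the orbits that avoid the flow boundaries and then take a closure. We code all
orbits, and make the recording of each visit to a flow boundary optional. The fibers can then
be counted exactly.

Let $(X,\Phi)$ be expansive without fixed points, and let $d=\dim X$. Take $\eta$ from Lemma
\ref{lem:family} of the Appendix, and let $\delta$ correspond to $\epsilon=\eta$ in the
definition of expansiveness. Choose $0<\alpha<\min\{\eta,\delta/3\}$ so that
$\dist(\Phi_t(x),x)<\delta/3$ for all $x\in X$ and $|t|\le\alpha$. Lemma \ref{lem:family}
provides pairwise disjoint cross-sections $S_1,\dots,S_N$ of injectivity time $\eta$ and
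diameter less than $\alpha$, each satisfying \eqref{eq:bound}. Write
\[
G=\bigcup_iS_i,\qquad G^\circ=\bigcup_i\In S_i,\qquad B=G\setminus G^\circ=\bigcup_i\Pa S_i.
\]
By the same lemma, every point visits $G^\circ$ at some time in $(0,\alpha)$. By
\eqref{eq:gap} and the disjointness of the compact sets $S_i$, there is $\beta>0$ such that
any two visits of a point to $G$ are at least $\beta$ apart.

\begin{df}
A \textbf{marking} of $z\in X$ is a set $M\subset\R$ with
\[
\{t:\Phi_t(z)\in G^\circ\}\subset M\subset\{t:\Phi_t(z)\in G\}.
\]
\end{df}

A marking is unbounded in both directions, and its gaps have lengths in $[\beta,\alpha]$. Let
$\Omega$ be the set of pairs $(x,M)$, where $M$ is a marking of $x$ and $0\in M$. Listing $M$
as $\dots<t_{-1}<t_0=0<t_1<\cdots$, we regard $\Omega$ as a subspace of the compact space
$G\times\prod_{n\in\Z}[-|n|\alpha,|n|\alpha]$. The formula
\[
T(x,M)=(\Phi_{t_1}(x),M-t_1)
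\]
defines a homeomorphism of $\Omega$, whose inverse is given by the same formula with $t_{-1}$.

\begin{lem}\label{lem:subshift}
The space $\Omega$ is compact, and $(\Omega,T)$ is conjugate to a subshift of
$\{1,\dots,N\}^\Z$.
\end{lem}

\begin{proof}
Let points $(x^k,(t^k_n)_n)$ of $\Omega$ converge to $(x,(t_n)_n)$. Then $t_0=0$,
$t_{n+1}-t_n\ge\beta$ and $\Phi_{t_n}(x)\in G$ for all $n$. Suppose that
$\Phi_t(x)\in G^\circ$ for some $t\in(t_n,t_{n+1})$. Take $0<\gamma\le\eta$ with
$[t-\gamma,t+\gamma]\subset(t_n,t_{n+1})$. The set $\Phi_{(-\gamma,\gamma)}(G^\circ)$ is open
by Lemma \ref{lem:open}, so it contains $\Phi_t(x^k)$ for large $k$. Then for large $k$ the
point $x^k$ visits $G^\circ$ at a time strictly between $t^k_n$ and $t^k_{n+1}$, which is
impossible. So $\{t_n\}$ is a marking of $x$, and $\Omega$ is compact.

Define $Q:\Omega\to\{1,\dots,N\}^\Z$ by $Q(x,(t_n))=(q_n)$, where $\Phi_{t_n}(x)\in S_{q_n}$.
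This map is continuous and intertwines $T$ with the shift, so it remains to show that it is
injective. Suppose that $Q(x,(t_n))=Q(y,(u_n))=(q_n)$. Let $s:\R\to\R$ satisfy $s(t_n)=u_n$
and be affine on each interval $[t_n,t_{n+1}]$. For $t$ in this interval,
\[
\dist(\Phi_t(x),\Phi_{s(t)}(y))<\frac{\delta}{3}+\diam S_{q_n}+\frac{\delta}{3}<\delta.
\]
By expansiveness $y\in\Phi_{(-\eta,\eta)}(x)$. As $x,y\in S_{q_0}$, \eqref{eq:gap} gives
$x=y$. If $t_n=u_n$, then $t_{n\pm1}$ and $u_{n\pm1}$ are times at which $x$ visits
$S_{q_{n\pm1}}$, and they differ by at most $\alpha<\eta$. They are therefore equal, again by
\eqref{eq:gap}. Starting from $t_0=u_0$, we get $t_n=u_n$ for all $n$.
\end{proof}

\subsection{Counting the fibers}

\begin{proof}[Proof of Theorem B]
Take the continuous roof function $r(x,M)=t_1$ and define
\[
\pi:\Omega_r\to X,\qquad \pi((x,M),s)=\Phi_s(x).
\]
This respects the identification in $\Omega_r$, and it is continuous and equivariant. Each
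point of $\Omega_r$ has a unique representative $((x,M),s)$ with $0\le s<t_1$. Sending it to
$(\Phi_s(x),M-s)$ is a bijection from $\Omega_r$ onto the set of all pairs $(z,M')$ with $M'$
a marking of $z$. Indeed, one recovers $-s$ as the largest non-positive element of $M'$, and
then $x=\Phi_{-s}(z)$ and $M=M'+s$. So the points of $\pi^{-1}(z)$ correspond to the markings
of $z$, and
\[
\sharp\,\pi^{-1}(z)=2^{\,\sharp\{t\in\R\,:\,\Phi_t(z)\in B\}}\qquad\text{for all }z\in X.
\]
In particular $\pi$ is onto, so it is a symbolic extension by Lemma \ref{lem:subshift}. By
\eqref{eq:bound}, each fiber has at most $2^{Nd}$ points. Over $E=X\setminus\Phi_\R(B)$ the
fibers are singletons. The set $E$ is full, since $\Phi_\R(B)$ is a countable union of
translates of the null sets $\Phi_{[-\eta,\eta]}(\Pa S_i)$.
\end{proof}

\begin{rem}
The extension that Bowen and Walters associate with $S_1,\dots,S_N$
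(\cite[Theorem 10]{BW72}) is the restriction of $\pi$ to the suspension over the closure of
$\{(x,M)\in\Omega:x\in E\}$. It is therefore strongly isomorphic as well. This answers their
question in its original form.
\end{rem}

\begin{rem}\label{rem:fixed}
If an expansive flow has fixed points, they are isolated points of $X$
(\cite[Lemma 1]{BW72}), and so are finite in number. Theorem B applies to their complement.
Adjoining them unchanged to $\Omega_r$ gives a strongly isomorphic, uniformly finite-to-one
extension of the whole flow. This is how \cite[Theorem B]{GS}, which allows fixed points, has
to be understood. A suspension flow alone cannot serve: a fixed point belongs to every full
set, while its fiber in a suspension flow contains a non-trivial orbit.
\end{rem}

\section{Appendix}

\subsection{A complete family with small flow boundaries}
The argument is that of \cite[Lemma 7]{BW72}, with the cross-sections supplied by Theorem
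\ref{thm:main}; compare \cite[Lemma 2.4]{KS81} and \cite[Lemma 5.1]{GS}. We use Whitney's
theorem \cite[p.~270]{Whi33}: in a flow without fixed points, every point lies in the flow
interior of a cross-section. Note that each $\Phi_t$ maps cross-sections to cross-sections,
preserving injectivity times, flow interiors and property \eqref{eq:bound}.

\begin{lem}\label{lem:family}
Let $(X,\Phi)$ be as in Theorem \ref{thm:main}. There is $\eta>0$ such that for every
$\alpha>0$ there are pairwise disjoint cross-sections $S_1,\dots,S_N$ of injectivity time
$\eta$ and diameter less than $\alpha$, each satisfying \eqref{eq:bound}, such that every
point visits $G^\circ=\bigcup_i\In S_i$ at some time in $(0,\alpha)$.
\end{lem}

\begin{proof}
By Whitney's theorem, Lemma \ref{lem:open} and compactness, there are finitely many
cross-sections such that every orbit meets the flow interior of one of them. Let $\eta$ be a
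common injectivity time for them. Translating them along the flow, we see that every point
lies in the flow interior of a cross-section of injectivity time $\eta$.

Given $\alpha$, put $\gamma=\min\{\eta,\alpha/4\}$. By Lemma \ref{lem:open} and compactness
again, there are cross-sections $R_1,\dots,R_m$ of injectivity time $\eta$ and compact sets
$C_j\subset\In R_j$ with $X=\bigcup_j\Phi_{(-\gamma,\gamma)}(C_j)$.

We treat $j=1,\dots,m$ in turn. Let $D$ be the union of the finitely many cross-sections
selected before step $j$. Each $y\in C_j$ visits $D$ at only finitely many times in
$(-\gamma,\gamma)$, so $\Phi_{t_y}(y)\notin D$ for some $t_y\in(-\gamma,\gamma)$. By Theorem
\ref{thm:main} there is a cross-section $W_y\subset R_j$ satisfying \eqref{eq:bound}, with
$y\in\In W_y$, and so small that $\Phi_{t_y}(W_y)$ misses $D$ and has diameter less than
$\alpha$. The sets $\In W_y$ are open in $R_j$, so finitely many of them cover $C_j$. Perturb
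the corresponding times $t_y$ so that they become distinct. A small enough perturbation
preserves the conditions above. The corresponding cross-sections $\Phi_{t_y}(W_y)$ are now
pairwise disjoint, because $\Phi$ is injective on $R_j\times[-\eta,\eta]$, and we select them.

After step $m$ we have $C_j\subset\Phi_{(-\gamma,\gamma)}(G^\circ)$ for all $j$, and hence
$X=\Phi_{(-2\gamma,2\gamma)}(G^\circ)$. Applying this to $\Phi_{2\gamma}(x)$ shows that each
$x\in X$ visits $G^\circ$ at a time in $(0,4\gamma)\subset(0,\alpha)$.
\end{proof}

\end{document}
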